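\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\theoremstyle{remark}
\newtheorem*{notat}{Notations and Conventions}

\def\hgt{\operatorname{height}}
\def\rk{\operatorname{rank}}
\def\Aut{\operatorname{Aut}}
\def\ZZ{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fr{\mathfrak{r}}
\def\G{\Gamma}
\def\La{\Lambda}

\begin{document}

\title[Catenarity of group rings and crossed products]{Catenarity of
polycyclic-by-finite group rings and crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a polycyclic-by-finite group. We show that the group ring
$RG$ is catenary whenever all polynomial rings over $R$ are catenary.
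The ring $R$ need not be commutative or noetherian, and the hypothesis
is necessary if the conclusion is to hold for all $G$. In particular,
$\ZZ G$ is catenary. We also show that all crossed products of $G$ over
simple or artinian rings are catenary. The first result fails for
crossed products, even for the group of order $2$; our example answers
two questions of Letzter and Lorenz.
\end{abstract}

\maketitle

\section*{Introduction}

Letzter and Lorenz \cite{LL} proved that the group algebra $kG$ of a
polycyclic-by-finite group $G$ over a field $k$ is catenary. Their proof
rests on the description of the primes of $kG$ by Roseblade \cite{R} and
by Lorenz and Passman \cite{LP2}, \cite{L}. Woods \cite{W} later adapted
it to Iwasawa algebras of virtually nilpotent groups, and other families
of algebras have been shown to be catenary by different methods; see
\cite{GL}. Less is known when $k$ is replaced by a ring. Passman
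\cite{P1} described the primes of crossed products $R*G$ for right
noetherian $R$, and a theorem of Goto and Nishida \cite{GN} shows that
$RG$ is catenary when $G$ is finite and $R$ is commutative, noetherian
and universally catenary. Our first result identifies the coefficient
rings over which the theorem of \cite{LL} holds.

\begin{thmA}
Let $G$ be a polycyclic-by-finite group and let $R$ be any universally
catenary ring. Then $RG$ is universally catenary. If $P\subset P'$ are
primes of $RG$, with $\p=P\cap R$ and $\p'=P'\cap R$, then
\begin{equation}\label{E:formula}
\hgt(P'/P)=\hgt(\p'/\p)+\hgt(P'/\p'G)-\hgt(P/\p G).
\end{equation}
Conversely, a ring $R$ is universally catenary if $R[\ZZ^n]$ is catenary
for all $n$. A commutative noetherian ring $R$ is universally catenary
if $RG$ is catenary for a single infinite polycyclic-by-finite group
$G$.
\end{thmA}

Here a ring is \textit{catenary} if, for any primes $P\subset P'$, the
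chains of primes from $P$ to $P'$ have bounded length and the saturated
ones all have the same length. A ring $R$ is \textit{universally
catenary} if all polynomial rings $R[x_1,\dots,x_n]$ in central
variables are catenary. Examples are the Cohen--Macaulay rings
\cite{Ma} and the affine PI-algebras \cite{S}. To our knowledge,
Theorem A is new already for $R=\ZZ$.

The second result allows $G$ to act on the coefficients.

\begin{thmB}
Let $R*G$ be any crossed product of a polycyclic-by-finite group $G$.
\begin{enumerate}
\item[i.] If $R$ is simple or right artinian, then $R*G$ is universally
catenary.
\item[ii.] If $R$ is right noetherian, and $P\subset P'$ are primes of
$R*G$ with $P\cap R=P'\cap R$, then all saturated chains of primes from
$P$ to $P'$ have the same length.
\end{enumerate}
\end{thmB}

One would like to combine the two theorems and prove that crossed
products over universally catenary noetherian rings are catenary. This
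is false.

\begin{thmC}
Over any algebraically closed field of characteristic $0$ there are a
universally catenary affine noetherian domain $R$ and a crossed product
$S=R*F$, with $F$ of order $2$, such that $S$ is not catenary. Moreover,
$S$ has adjacent primes whose contractions are not adjacent $F$-primes
of $R$.
\end{thmC}

Thus both questions at the end of \cite{LL} have negative answers.

We use the theorem of \cite{LL}, and we follow its strategy of moving
adjacent primes to a subgroup of finite index. The second layer and
Krull dimension arguments used there need noetherian rings, and Section
\ref{ind} replaces them by an argument valid for all rings. Theorem A is
proved in Section \ref{proofA}. Theorem B, proved in Section
\ref{proofB}, also needs a semilinear form of Roseblade's Theorem D,
which we obtain by reduction to a finite field. Theorem C is proved in
Section \ref{remarks}.

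\begin{notat}
Rings are associative with $1$, and $\subset$ allows equality. The
letter $G$ always stands for a polycyclic-by-finite group; $h(G)$ is its
Hirsch number and $\Delta(G)$ its FC-center. We write $\dim$ for
classical Krull dimension. The basis units of a crossed product are
written $\bar g$. If they centralize the coefficient ring $R$, the
crossed product is a \textit{twisted group ring} $R^t[G]$. For an ideal
$I$ of $kG$, put $I^\dag=G\cap(1+I)$.
\end{notat}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{prelim}

\subsection{Catenarity}\label{cat}
Primes $P\subsetneq P'$ are \textit{adjacent} if no prime lies strictly
between them. Catenarity and universal catenarity pass to factor rings
and to central localizations. We record two further facts.\smallskip

(i) If $R[\ZZ^n]$ is catenary, then so is $R[x_1,\dots,x_n]$. Indeed,
given primes $P\subset P'$, choose $y_i\in\{x_i,x_i-1\}$ outside $P'$.
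The primes between $P$ and $P'$ survive in
$R[y_1^{\pm1},\dots,y_n^{\pm1}]$.\smallskip

(ii) In a noetherian ring, a prime that is minimal over a prime $P$ and
one central element has height at most $1$ over $P$. This is
Jategaonkar's principal ideal theorem \cite[4.1.11]{MR}. By induction,
in a catenary noetherian ring a prime minimal over $P$ and $r$ elements
that are central modulo $P$ has height at most $r$ over $P$.

\subsection{Crossed products of finite groups}\label{finite}
Let $S=A*F$, with $F$ finite and $A$ arbitrary. The following facts are
due to Lorenz and Passman \cite{LP1}; see \cite[\S\S14, 16]{P2}.
\smallskip

(i) If $P$ is a prime of $S$, then $P\cap A=\bigcap_{x\in F}Q^x$ for a
prime $Q$ of $A$, unique up to conjugacy. We say that $P$ \textit{lies
over} $Q$.\smallskip

(ii) Let $Q$ be a prime of $A$ and put $I=\bigcap_xQ^x$. The primes
lying over $Q$ are the primes minimal over $IS$. They are finite in
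number, and some product of them is contained in $IS$. An ideal that
properly contains one of them meets $A$ in an ideal larger than $I$.
\smallskip

(iii) Strict chains of primes can be lifted from $A$ to $S$, and
contracted from $S$ to $A$, with either the top or the bottom term
prescribed. So $\hgt P=\hgt Q$ and $\dim S/P=\dim A/Q$ when $P$ lies
over $Q$.

\subsection{Fibers}\label{fibers}
Let $\O$ be a commutative ring and let $S=R\otimes_\O\La$, where $R$ and
$\La$ are $\O$-algebras and $\La$ is a projective $\O$-module. Every
prime of $S$ contracts to a prime of $R$. Fix a prime $\p$ of $R$. Let
$U$ be the symmetric Martindale ring of quotients of $R/\p$. Its center
is a field $C=C(\p)$, the extended centroid. Put
$\La_C=C\otimes_\O\La$, so that $S/\p S\subset U\otimes_C\La_C$. For an
ideal $I$ of $\La_C$, let $I^u$ be the inverse image of $U\otimes_CI$ in
$S$. The next lemma is essentially known; see \cite{F}.

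\begin{lem}
{\rm(i)} The map $I\mapsto I^u$ is an order isomorphism from the primes
of $\La_C$ onto the primes of $S$ that contract to $\p$.

{\rm(ii)} If $\La_C$ or $S$ is noetherian, then every prime of $S$
containing $\p S$ contains a prime that contracts to $\p$.
\end{lem}

\begin{proof}
We may assume $\p=0$. For an ideal $J$ of $S$, let $J^d$ be the ideal of
all $v\in\La_C$ such that $Av\subset J$ for some nonzero ideal $A$ of
$R$. Every element of $U$ is multiplied into $R$ by a nonzero ideal of
$R$. It follows that $I^{ud}=I$, and that each $s\in J^{du}$ satisfies
$As\subset J$ for some nonzero ideal $A$. Clearly
$I_1^uI_2^u\subset(I_1I_2)^u$ and $J_1^dJ_2^d\subset(J_1J_2)^d$.

Next, $J\subset J^{du}$. To see this, write $s\in J$ as
$\sum q_i\otimes v_i$ with the $q_i$ independent over $C$. By
\cite[Theorem 2.3.3]{BMM}, there are $a_j,b_j\in R$ such that
$\sum_ja_jq_ib_j$ is nonzero for $i=1$ and zero for $i>1$. Hence
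$v_1\in J^d$, and likewise for the other $v_i$.

Consequently $J=J^{du}$ if $J$ is prime and $J\cap R=0$. The inclusions
for products now show that $u$ and $d$ carry primes to primes, which
gives (i). In (ii), $\La_C$ is noetherian in either case, since
$I^{ud}=I$. So some product of primes $I_j$ of $\La_C$ is zero, and then
the product of the $I_j^u$ is zero.
\end{proof}

\subsection{Heights}\label{heights}
Let $k$ be a field. Chains of primes in the noetherian ring $kG$ have
length at most $h(G)$. The theorem of Letzter and Lorenz
\cite[1.1, 3.3]{LL} states that in $kG$
\begin{equation}\label{E:ht}
\hgt P'=\hgt P+1\quad\text{for all adjacent primes }P\subsetneq P'.
\end{equation}

A subgroup of $G$ is \textit{orbital} if it has finitely many
conjugates. For an orbital subgroup $M$, or a section of such subgroups,
$p_G(M)$ denotes the plinth length \cite[2.3]{R}, computed in the
normalizer. It is additive, it vanishes on finite groups, and it is not
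changed by conjugating $M$ or by passing to a subgroup of finite index
in $G$. If a subgroup of finite index in $G$ centralizes $M$, then
$p_G(M)=h(M)$. If $M\ne1$ is free abelian and all its nontrivial orbital
subgroups have finite index, then $p_G(M)=1$. By \cite[Lemma 1.2]{LL},
if $P$ is a prime of $kG$ and $M\subset P^\dag$ is normal in $G$, then
the image $\overline P$ of $P$ in $k[G/M]$ satisfies
\begin{equation}\label{E:plinth}
\hgt P=\hgt\overline P+p_G(M).
\end{equation}

Let $W$ be poly-(infinite cyclic). In a twisted group ring $\La^t[W]$,
primes contract to primes of $\La$. Primes of $\La$ also extend to
primes, since a skew Laurent extension of a prime ring is prime. We call
a normal subgroup $D$ of a polycyclic-by-finite group $H$ a
\textit{base} of $H$ if $D$ is center-by-finite, $H=D\,C_H(D)$, and
$H/D$ is poly-(infinite cyclic). In this case $RH=(RD)^t[H/D]$ for every
ring $R$, and the center of $D$ is central in $H$.

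\begin{lem}
If $D$ is a base of $H$ and $L$ is a prime of $kD$, then
$$\hgt LkH=\hgt L=h(D)-\dim kD/L .$$
\end{lem}

\begin{proof}
Let $Z$ be a free abelian central subgroup of finite index in $D$. The
second equality follows from (\ref{finite}\,iii), applied to
$kZ\subset kD$. If $L$ is minimal, then so is $LkH$. Let
$L_1\subsetneq L_2$ be adjacent, and choose $z\in L_2\cap kZ$ outside
$L_1$. A prime between $L_1kH+zkH$ and $L_2kH$ contracts to $L_2$, and
so equals $L_2kH$. Thus $L_1kH$ and $L_2kH$ are adjacent, by
(\ref{cat}\,ii). Now apply \eqref{E:ht} in $kD$ and in $kH$.
\end{proof}

\subsection{Sources}\label{sources}
For an ideal $I$ of the group ring $RH$ of a subgroup $H$ of $G$, the
\textit{induced ideal} $I^G$ is the largest ideal of $RG$ contained in
$IRG$. We use the existence theorem of Lorenz and Passman
\cite[Theorem I]{LP2} in the following form.

\begin{prop}
Let $P$ be a prime of $kG$. There are a subgroup $H$ of finite index in
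$G$, normal subgroups $M\subset D$ of $H$, and a prime $L$ of $kD$ with
$M\subset L^\dag$, such that $D/M$ is a base of $H/M$, the ideal
$Q=LkH$ is prime, $P=Q^G$, and $D/Q^\dag=\Delta(H/Q^\dag)$.
\end{prop}

\begin{proof}
The cited theorem gives an orbital subgroup $N$, with normalizer $G_1$,
and a prime $L$ of $kD$, where $D/N=\Delta(G_1/N)$, such that $P=L^G$
and $L^\dag$ has finite index in $N$. Let $M\subset L^\dag$ be
characteristic and of finite index in $N$. Then $D/M=\Delta(G_1/M)$.
This group is finitely generated, so its centralizer $Y/M$ in $G_1/M$
has finite index. Choose $H$ of finite index in $G$ with
$D\subset H\subset DY$ and $H/D$ poly-(infinite cyclic). Then $D/M$ is a
base of $H/M$, and so $Q$ is prime. Since $QkG=LkG$, we have $Q^G=P$.
The last assertion holds because $Q^\dag=L^\dag$ is finite over $M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Induced Ideals}\label{ind}

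\textit{In this section $S=A*F$ is a crossed product of a finite group
over an arbitrary ring, $H$ is a subgroup of $F$, and $S_H=A*H$.}

\subsection{Definition and basic properties}\label{def}
For an ideal $I$ of $S_H$, let $I^S$ be the largest ideal of $S$
contained in $IS$. A right transversal $x_1,\dots,x_n$ for $H$ gives a
basis of $S$ as a left $S_H$-module. Right multiplication then defines a
ring homomorphism $\rho\colon S\to M_n(S_H)$, and
\begin{equation}\label{E:rho}
I^S=\rho^{-1}(M_n(I)).
\end{equation}
Hence induction preserves inclusions and directed unions, and
$I_1^SI_2^S\subset(I_1I_2)^S$. For $a\in A$, the matrix $\rho(a)$ is
diagonal with entries $\bar x_ia\bar x_i^{-1}$, and so
$I^S\cap A=\bigcap_{x\in F}(I\cap A)^x$.

We call a prime $P$ of $S$ and a prime $Q$ of $S_H$ \textit{related} if
they lie over a common prime of $A$. Equivalently, $P\cap A=Q^S\cap A$.

\subsection{An Artin--Rees property}\label{AR}
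Let $Q$ be a prime of $S_H$ with $Q^S\cap A=0$. Then products of nonzero
$F$-stable ideals of $A$ are nonzero. By \eqref{E:rho}, the ring
$\overline S=S/Q^S$ is a subring of the prime ring $T=M_n(S_H/Q)$. As an
$A$-module, $T$ is generated by the finitely many elements
$t=\bar he_{ij}$ with $h\in H$. Each of them satisfies
$ta=\sigma_t(a)t$ for $a\in A$, where $\sigma_t$ is conjugation by
$\bar x_i^{-1}\bar h\bar x_j$. So $JT=TJ$ is an ideal of $T$ for every
$F$-stable ideal $J$ of $A$. The technique in the next proof comes from
the theory of normalizing extensions; compare \cite{HR}.

\begin{lem}
For every $A$-subbimodule $X$ of $T$ there is a nonzero $F$-stable ideal
$B$ of $A$ such that $BJT\cap X\subset XJ$ for all $F$-stable ideals $J$
of $A$.
\end{lem}

\begin{proof}
Choose a subbimodule $Y$ maximal with $X\cap Y=0$. Then $X\oplus Y$
meets every nonzero subbimodule of $T$ nontrivially. For each generator
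$t$, consider the ideal $B_t=\{a\in A\mid at\in X\oplus Y\}$. If $B'$ is
a nonzero ideal of $A$, then $B't$ is zero or meets $X\oplus Y$
nontrivially, and in both cases $B'\cap B_t\ne0$. So $B_t$ is essential.
The intersection $B$ of all conjugates of all the $B_t$ is therefore
nonzero. We have $BJT=BTJ\subset XJ\oplus YJ$, and the lemma follows.
\end{proof}

\subsection{Transfer of adjacent primes}\label{transfer}
We can now prove what is needed from \cite[2.2, 2.3]{LL} without chain
conditions.

\begin{prop}
Let $Q$ be a prime of $S_H$, and let $P'$ be a prime of $S$ containing
$Q^S$.
\begin{enumerate}
\item[i.] There is a prime $P$ related to $Q$ with
$Q^S\subset P\subset P'$.
\item[ii.] There is a prime $Q'\supset Q$ related to $P'$ with
$(Q')^S\subset P'$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Factor out $Q^S\cap A$ and use the notation of (\ref{AR}). Suppose
that $XJY=0$, where $X,Y$ are ideals of $\overline S$ and $J\ne0$ is an
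$F$-stable ideal of $A$. Lemma \ref{AR} gives $BJX\subset XJ$, and so
the nonzero ideal $TBJ$ of the prime ring $T$ annihilates $XY$. Thus
$XY=0$.

By (\ref{finite}\,ii), some product of primes $P_j$ of $S$ with
$P_j\cap A=0$ is zero. If $P_j\not\supset Q^S$, then the image of $P_j$
in $\overline S$ contains the nonzero stable ideal $(P_j+Q^S)\cap A$. By
the previous paragraph, we can delete such factors one at a time and
still have a zero product in $\overline S$. So $P'$ contains some $P_j$
with $P_j\supset Q^S$.

(ii) By Zorn's Lemma, choose $Q'\supset Q$ maximal with
$(Q')^S\subset P'$. It is prime, since $I_1^SI_2^S\subset(I_1I_2)^S$.
Factor out $(Q')^S\cap A$, and apply (\ref{AR}) to $Q'$ and
$X=\overline S$. Suppose that $J=P'\cap A$ is nonzero. Then
$BJT=M_n(Q''/Q')$ for an ideal $Q''\supsetneq Q'$. The image of
$(Q'')^S$ in $\overline S$ is $BJT\cap\overline S\subset\overline SJ$.
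Hence $(Q'')^S\subset P'$, contrary to the choice of $Q'$.
\end{proof}

\begin{cor}
Let $P\subsetneq P'$ be primes of $S$, with $P=Q^S$ for a prime $Q$ of
$S_H$. Then $Q$ is related to $P$. There is a prime $Q'\supsetneq Q$,
related to $P'$, such that every prime strictly between $Q$ and $Q'$ is
related to a prime strictly between $P$ and $P'$.
\end{cor}

\begin{proof}
Take $Q'$ as in (ii); then $Q'\ne Q$ because $P'\cap A\ne P\cap A$. Let
$I$ be a prime strictly between $Q$ and $Q'$. By (i), there is a prime
$J$ related to $I$ with $P\subset I^S\subset J\subset P'$. By
(\ref{finite}), the contractions of $P$, $J$, $P'$ to $A$ are distinct.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The proof for group rings}\label{proofA}

\textit{Until {\rm(\ref{converse})}, $R$ is a universally catenary
ring.}

\subsection{Free abelian groups}\label{abelian}
For a prime $P$ of $RG$ with $\p=P\cap R$, put $f(P)=\hgt(P/\p G)$. By
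Lemma \ref{fibers}, this is the height of the corresponding prime of the
group algebra $C(\p)G$. Let $d(P,P')$ be the right side of
\eqref{E:formula}. The function $d$ is additive along chains. Chains
from $P$ to $P'$ have bounded length, because this is so in $R$ and in
each fiber. So catenarity of $RG$ and formula \eqref{E:formula} both
follow if we show that
\begin{equation}\label{E:goal}
d(P,P')=1\quad\text{for all adjacent primes }P\subsetneq P'.
\end{equation}

\begin{lem}
Formula \eqref{E:formula} holds for $G=\ZZ^n$.
\end{lem}

\begin{proof}
Here $RG$ is catenary by hypothesis, and $\p G$ and $\p'G$ are prime.
Let $\omega$ be the augmentation ideal. Compute the height of
$\p'G+\omega$ over $\p G$, once through $\p G+\omega$ and once through
$\p'G$. This gives $n+\hgt(\p'/\p)=\hgt(\p'G/\p G)+n$. Computing the
height of $P'$ over $\p G$, through $P$ and through $\p'G$, now gives
$f(P)+\hgt(P'/P)=\hgt(\p'/\p)+f(P')$.
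\end{proof}

\subsection{Finite groups}\label{twisted}
The next lemma is the step that fails for general crossed products.

\begin{lem}
Let $A$ be universally catenary and let $F$ be a finite group. Then
adjacent primes $L\subsetneq L'$ of a twisted group ring $S=A^t[F]$
contract to adjacent primes of $A$.
\end{lem}

\begin{proof}
Let $n=|F|$, let $\mathcal Z$ be the center of $A$, and let $\alpha$ be
the cocycle. Put $\beta(x)=\prod_{y\in F}\alpha(x,y)$. The cocycle
identity gives $\alpha(x,y)^n=\beta(x)\beta(y)\beta(xy)^{-1}$. With
$\Phi$ the cyclotomic polynomial of order $n^2$, form the finite free
$\mathcal Z$-algebra
$$
\mathcal Z_1=\mathcal Z[\zeta,\,t_x\ (x\in F)]\big/
\bigl(\Phi(\zeta),\ t_x^n-\beta(x)\bigr).
$$
Put $A_1=A\otimes_{\mathcal Z}\mathcal Z_1$ and
$S_1=S\otimes_{\mathcal Z}\mathcal Z_1=A_1^t[F]$. By Lemma \ref{fibers},
the pair $L\subsetneq L'$ lifts to a pair $L_1\subsetneq L_1'$ of primes
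of $S_1$. These are adjacent, because the fibers of $S\subset S_1$ have
dimension $0$. The ring $A_1$ is a factor ring of $A[\ZZ^{n+1}]$, and
all primes coming from $A_1$ have $f=n+1$. So, by Lemma \ref{abelian},
the height of $L_1'\cap A_1$ over $L_1\cap A_1$ equals the height of
$L'\cap A$ over $L\cap A$.

We may therefore replace $A$ by $A_1/(L_1\cap A_1)$, and $\bar x$ by
$t_x^{-1}\bar x$. Now $A$ is prime, $L\cap A=0$, the center of $A$
contains a root $\zeta$ of $\Phi$, and $\alpha^n=1$. The center is a
domain, so the $\bar x$ generate a finite group $\widetilde F$ of order
dividing $n^2$. As $S$ is a factor ring of $A\widetilde F$, we may view
$L$ and $L'$ as primes of $A\widetilde F$.

The subring $\O$ generated by $\zeta$ is a finite field or a ring of
cyclotomic integers. Its field of fractions $K$ is a splitting field for
$\widetilde F$, by Brauer's theorem. So, by Lemma \ref{fibers}, $L$ is
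the kernel of the map $A\widetilde F\to U\otimes_KM_m(K)$ given by an
absolutely irreducible representation of $\widetilde F$ over $K$. The
image $\La$ of $\O\widetilde F$ in $M_m(K)$ is finitely generated and
torsion free over $\O$, hence projective. It follows that
$$A\widetilde F/L=A\otimes_\O\La .$$
By Lemma \ref{fibers}(ii), any prime of $A$ strictly between $0$ and
$L'\cap A$ is the contraction of a prime strictly between $L$ and $L'$.
There is no such prime, and $L'\cap A\ne0$ by (\ref{finite}\,ii).
\end{proof}

\subsection{Proof of the height formula}\label{pfA}
Let $P\subsetneq P'$ be adjacent primes of $RG$. If $\p=\p'$, then
\eqref{E:goal} is \eqref{E:ht} for $C(\p)G$. So assume $\p\ne\p'$.

Write $P=\widetilde P^u$, with $\widetilde P$ a prime of $C(\p)G$.
Proposition \ref{sources} gives $H$, $D$, $M$, and primes $\widetilde L$
and $\widetilde Q$. Put $L=\widetilde L^u$ and $Q=\widetilde Q^u$.
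Comparing coefficients along the cosets of $D$ shows that $Q=L\,RH$, and
\eqref{E:rho} shows that $P=Q^G$. Apply Corollary \ref{transfer} with
$A=RG_0$, where $G_0$ is the normal core of $H$. We obtain adjacent
primes $Q\subsetneq Q'$ of $RH$, related to $P$ and $P'$. Related primes
have the same contraction to $R$, and they have the same value of $f$ by
(\ref{finite}\,iii). Hence $d(P,P')=d(Q,Q')$.

Both $Q$ and $Q'$ contain $M-1$. By \eqref{E:plinth}, passing to $H/M$
lowers both $f(Q)$ and $f(Q')$ by $p_H(M)$, a number that does not
depend on the field. So we may assume that $M=1$ and that $D$ is a base
of $H$.

The prime $L'=Q'\cap RD$ properly contains $L$, because $\p\ne\p'$.
Primes of $RD$ extend to primes of $RH$. Hence $Q'=L'\,RH$, and $L$ and
$L'$ are adjacent. Lemma \ref{heights}, applied over $C(\p)$ and
$C(\p')$, gives $f(Q)=f(L)$ and $f(Q')=f(L')$.

Finally, let $Z$ be a free abelian central subgroup of finite index in
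$D$. Then $RD=(RZ)^t[D/Z]$, and $RZ$ is universally catenary. By Lemma
\ref{twisted}, the primes $L\cap RZ$ and $L'\cap RZ$ are adjacent. They
have the same values of $f$ as $L$ and $L'$, by (\ref{finite}\,iii). So
Lemma \ref{abelian} yields
$$d(P,P')=d(L,L')=d(L\cap RZ,L'\cap RZ)=1 .$$
This proves \eqref{E:goal}. Applying the result to $R[x_1,\dots,x_n]$
shows that $RG$ is universally catenary.

\subsection{Proof of the converse}\label{converse}
The first converse in Theorem A is (\ref{cat}\,i). For the second, let
$G$ be infinite and let $R$ be commutative and noetherian but not
universally catenary. We show that $RG$ is not catenary.

By Ratliff's theorem \cite[Theorem 31.7]{Ma}, $R[y_1]$ is not catenary.
After factoring and localizing, we may assume that $R$ is a local
domain, with maximal ideal $\m$ and residue field $k$, and that $R[y_1]$
fails to be catenary at a maximal ideal over $\m$. After passing to an
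image of $G$, we may assume that $G$ has a normal subgroup
$X\cong\ZZ^n$ of finite index, with $n\ge1$, and no nontrivial finite
normal subgroup. Then $RG$ is prime, by Connell's theorem. The domain
$T=R[y_1,\dots,y_n]$ has a maximal ideal $\mathfrak M$ over $\m$ and two
saturated chains from $0$ to $\mathfrak M$ of different lengths.

Choose a Noether normalization of the invariant ring $(kX)^G$, and lift
its $n$ generators to $R$-linear combinations of class sums. This
defines a map $T\to RX$ whose image is central in $RG$. The
Cohen--Macaulay ring $kX$ is finite and flat over $T/\m T$. Let
$\mathfrak N$ be a prime of $RX$ over $\mathfrak M$. The map $T\to RX$
is flat at $\mathfrak N$, by the fiberwise criterion. It is quasi-finite
at $\mathfrak N$, and so at all primes contained in $\mathfrak N$,
because the quasi-finite locus is open.

Let $P'$ be a prime of $RG$ over $\mathfrak N$. By quasi-finiteness and
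(\ref{finite}\,iii), contraction to $T$ is strictly monotone on the
primes contained in $P'$. By going down for flat maps and
(\ref{finite}\,iii), our two chains lift to chains ending in $P'$. The
lifted chains must start at $0$ and be saturated. So $RG$ is not
catenary, and Theorem A is proved. \hfill\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The proof for crossed products}\label{proofB}

\textit{Until {\rm(\ref{pfB})}, $K$ is an algebraically closed field.}

\subsection{A semilinear control theorem}\label{control}
Let $X$ be a free abelian group of finite rank with a group of
automorphisms, and let $X_0$ be the subgroup of elements with finite
orbit. It is a direct factor of $X$. Roseblade's Theorem D \cite{R}
states that, over any field $k$, a prime $\q$ of $kX$ with finite orbit
and $\q^\dag=1$ satisfies $\q=(\q\cap kX_0)kX$. We need to allow
automorphisms that move the field and rescale the group elements.

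\begin{lem}
Let $\G$ be a group of ring automorphisms of $KX$ that permute the lines
$Kx$ $(x\in X)$, and define $X_0$ by the induced action on $X$. Let $\q$
be a $\G$-stable prime such that $X\cap(K+\q)=1$. Then
$\q=(\q\cap KX_0)KX$.
\end{lem}

\begin{proof}
Put $d=\dim KX/\q$ and $d_0=\dim KX_0/(\q\cap KX_0)$. The ideal
$(\q\cap KX_0)KX$ is prime, so it suffices to show that
$d\ge d_0+\rk X/X_0$.

Let $Y$ be the subvariety of the torus $\mathbb T=\operatorname{Spec}KX$
defined by $\q$. The closures of the irreducible sets $(YY^{-1})^m$
increase to a closed subgroup. This subgroup is $\mathbb T$, because no
nontrivial character is constant on $Y$. So the alternating product map
$\mu\colon Y^{2m}\to\mathbb T$ is dominant for some $m$. Also, some
$d_0$ elements of $X_0$ define a dominant map
$\pi\colon Y\to\mathbb G_m^{d_0}$.

Choose a finitely generated subring $\O$ of $K$ over which $\q$ is
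defined. After inverting an element of $\O$, we may assume that
$\O X/(\q\cap\O X)$ is free over $\O$, that all its fibers are
geometrically integral of dimension $d$, and that $\mu$ and $\pi$ are
dominant on every fiber; see \cite[\S9]{EGA}. Reduction at a maximal
ideal of $\O$ gives a finite field $k$ and a prime $\q_1$ of $kX$ with
$\dim kX/\q_1=d$. Dominance of $\mu$ gives $\q_1^\dag=1$, and dominance
of $\pi$ gives $\dim kX_0/(\q_1\cap kX_0)\ge d_0$. By Roseblade's
theorem, it is now enough to show that $\q_1$ has a finite orbit under
the image $\overline\G$ of $\G$ in $\Aut X$, acting $k$-linearly.

For a finite set $\Sigma\subset X$ and an ideal $\fr$, let
$\eta_\fr(\Sigma)$ be the dimension of the span of $\Sigma$ modulo
$\fr$. The function $\eta_\q$ is $\overline\G$-invariant, and
$\eta_{\q_1}\le\eta_\q$ by freeness. So $\eta_\fr\le\eta_\q$ for every
translate $\fr$ of $\q_1$.

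Suppose that there are infinitely many distinct translates $\fr_i$.
Since $kX$ is countable, we may pass to a subsequence such that each
element of $kX$ lies in almost all or almost none of the $\fr_i$. The
elements of the first kind form a prime $\fr$. Each $k\Sigma$ is finite,
so $\eta_\fr(\Sigma)=\eta_{\fr_i}(\Sigma)\le\eta_\q(\Sigma)$ for large
$i$. Comparing growth rates gives $\dim kX/\fr\le d$. But $\fr$ is
finitely generated, so $\fr\subset\fr_i$ for large $i$. As
$\dim kX/\fr_i=d$, we get $\fr=\fr_i$ for large $i$, a contradiction.
\end{proof}

\subsection{Standard primes}\label{standard}
Let $E=K^t[N]$ be a twisted group algebra of a polycyclic-by-finite
group $N$, and write $E_H=K^t[H]$ for subgroups $H$. From now on $H$ has
finite index in $N$. A statement holds for \textit{small} $N_0$ if it
holds for all normal subgroups $N_0$ of finite index in $N$ that are
contained in a fixed one.

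For a prime $Q$ of $E_H$, put $V(Q)=\{h\in H\mid\bar h\in K+Q\}$. Let
$D(Q)$ be the set of $h\in H$ such that $\bar h$ commutes modulo $Q$
with $\bar x$, for all $x$ in some subgroup of finite index. Both are
normal subgroups of $H$. We call $Q$ \textit{standard with base $D$} if
$D$ is normal in $H$ and the following hold, where $\La$ is the image of
$E_D$ in $E_H/Q$:
\begin{itemize}
\item $Q=(Q\cap E_D)E_H$, and $H/D$ is poly-(infinite cyclic);
\item $E_Z$ is central modulo $Q$, for some subgroup $Z$ of finite index
in $D$;
\item every coset of $D$ in $H$ contains an $h$ such that $\bar h$
centralizes $\La$.
\end{itemize}
In this case $E_H/Q=\La^t[H/D]$ and $V(Q)\subset D\subset D(Q)$.

\begin{lem}
{\rm(i)} Every prime of $E_H$ is induced from a prime $Q$, belonging to
a subgroup of finite index, that is standard with base $D(Q)$.

{\rm(ii)} Let $Q$ be a standard prime of $E_H$ with base $D$. If
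$D\subset H_1\subset H$ and $H_1$ has finite index, then $Q\cap E_{H_1}$
is standard with base $D$ and induces $Q$. For small $N_0$, the ideal
$Q\cap E_{N_0}$ is a standard prime with base $D\cap N_0$, and
$E_{D\cap N_0}$ is central modulo $Q$.

{\rm(iii)} The rings $E_H$ satisfy \eqref{E:ht}. If $Q$ is standard with
base $D$, then $\hgt Q=p_N(D)-\dim\La$.
\end{lem}

\begin{proof}
Let $\widetilde N$ be the group of units generated by the $\bar n$, for
$n$ in a finite generating set of $N$. Since $N$ is finitely presented,
$\widetilde Z=\widetilde N\cap K$ is finitely generated. So
$\widetilde N$ is polycyclic-by-finite. The algebra $E_H$ is the factor
ring of $K\widetilde H$ obtained by identifying the elements of
$\widetilde Z$ with scalars; tildes denote inverse images.

(i) Apply Proposition \ref{sources} in $K\widetilde H$. The normalizer
$G_1$ and the group $D$ in its proof contain the central subgroup
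$\widetilde Z$. An ideal and its induced ideal have the same
intersection with $K\widetilde Z$. So the prime given by the proposition
descends to the twisted group algebra, and it has the required
properties.

(ii) The first assertion is clear from $E_H/Q=\La^t[H/D]$. We may take
$Z$ normal in $H$. Since $H/Z$ is residually finite,
$D\cap N_0\subset Z$ for small $N_0$. The image $B$ of $E_{D\cap N_0}$
in $E_H/Q$ is then central, and so is a domain. The image of $E_{N_0}$
is $B^t[N_0/(D\cap N_0)]$, which is prime.

(iii) If $Q$ is standard and $M=\widetilde Q^\dag$, then
$\widetilde D/M$ is a base of $\widetilde H/M$. By \eqref{E:plinth} and
Lemma \ref{heights},
\begin{align*}
\hgt\widetilde Q&=p_{\widetilde H}(M)+h(\widetilde D/M)-\dim\La\\
&=h(\widetilde Z)+p_N(D)-\dim\La .
\end{align*}
Both assertions follow if
$\hgt Q=\hgt\widetilde Q-h(\widetilde Z)$ for every prime $Q$. To prove
this, we may assume by (\ref{finite}\,iii) that $H$ is poly-(infinite
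cyclic). Then $0$ is a standard prime of $E_H$ with base $1$, and so its
inverse image has height $h(\widetilde Z)$. Now use \eqref{E:ht} in
$K\widetilde H$.
\end{proof}

\subsection{Orbital primes}\label{orbital}
Suppose further that $N$ is normal in $G$. Let $\G$ be a group acting on
$E$ by ring automorphisms, together with an epimorphism $\G\to G$, such
that an element with image $g$ maps each $K\bar n$ onto
$K\overline{gng^{-1}}$. An ideal of $E_H$ is \textit{orbital} if it has
finitely many $\G$-translates. The primes minimal over an orbital ideal
are orbital. By (\ref{finite}), so are the primes related to an orbital
prime. For an orbital subgroup or section $V$ of $N$, put
$$e(V)=p_N(V)-p_G(V).$$

Let $P$ be an orbital prime of $E_H$, induced from a standard prime $Q$.
By Lemma \ref{standard}(ii), for small $N_0$ the primes $P_0$ of
$E_{N_0}$ under $P$ are the $H$-conjugates of $Q\cap E_{N_0}$. So
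$V(P_0)$ is conjugate to $V(Q)\cap N_0$, and the integer
$$\lambda(P)=\hgt P-e(V(P_0))$$
does not depend on $P_0$ or on the small subgroup $N_0$. The function
$\lambda$ is $\G$-invariant and agrees on related primes. If $P$ itself
is standard with base $D$, then
\begin{equation}\label{E:lambda}
\lambda(P)=p_N(D)-\dim\La-e(V(P)).
\end{equation}

\begin{prop}
Let $P\subsetneq P'$ be orbital primes of $E_H$ with no orbital prime
strictly between them. Then $\lambda(P')=\lambda(P)+1$.
\end{prop}

\begin{proof}
If $P$ is induced from a prime belonging to a subgroup of finite index,
then Corollary \ref{transfer} moves the problem to that subgroup. So we
may assume that $P$ is standard with base $D=D(P)$. The subgroups $D$
and $V=V(P)$ are orbital. We will repeatedly use the following
consequence of the hypothesis:
\begin{itemize}
\item[$(*)$] $P'$ is minimal over every orbital ideal $J$ with
$P\subsetneq J\subset P'$.
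\end{itemize}

\textit{Case 1: $P'\cap E_D\ne P\cap E_D$.} The ideal
$P+(P'\cap E_D)E_H$ is prime and orbital. So it equals $P'$, and $P'$ is
standard with base $D$.

Choose $Z$ of finite index in $D$ such that $V\subset Z$, the algebra
$E_Z$ is central modulo $P$, and $X=Z/V$ is free abelian. Then $Z$ is
orbital, and $E_Z/(P\cap E_V)E_Z\cong KX$. The image $B$ of $E_Z$ in
$E_H/P$ is a factor domain of $KX$. Let $\G_1$ be a subgroup of finite
index in $\G$ that stabilizes $H$, $Z$, $P$ and $P'$, and fixes $X_0$
pointwise. By Lemma \ref{control}, $B$ is a Laurent polynomial ring in
$\rk X/X_0$ variables over the image $B_0$ of $KX_0$.

Let $\q'$ be the prime $(P'/P)\cap B$, and put $X'=(V(P')\cap Z)/V$.
This group has finite index in $V(P')/V$. By Lemma \ref{standard}(iii),
(\ref{finite}\,iii) and \eqref{E:lambda},
$$
\hgt(P'/P)=\dim B-\dim B/\q'=\hgt\q'
$$
and
$$
\lambda(P')-\lambda(P)=\hgt\q'-e(X').
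$$

Suppose first that $\q'\cap B_0\ne0$. Choose a nonzero element $c$ of
this ideal that is a linear combination of as few elements of $X_0$ as
possible. After multiplying by a unit, we may assume that one of its
terms is $1$. For $\gamma\in\G_1$, the element $\gamma(c)-c$ is shorter,
and so is zero. Thus the central element $c$ generates an orbital ideal,
and $\hgt\q'=1$ by $(*)$ and (\ref{cat}\,ii). It follows that
$\q'=(\q'\cap B_0)B$. Hence $X'\subset X_0$ and $e(X')=0$, as required.

Now suppose that $\q'\cap B_0=0$. Then $X'\cap X_0=1$. Also $X'\ne1$,
for otherwise Lemma \ref{control} would give $\q'=0$. Let $A$ be a
nontrivial orbital subgroup of $X'$ of least rank $r$. Each $a\in A$ is
congruent modulo $\q'$ to a scalar $\chi(a)$. The elements $a-\chi(a)$
generate a nonzero orbital ideal, and $r$ of them suffice to generate
it. By $(*)$ and (\ref{cat}\,ii), $\hgt\q'\le r$. On the other hand,
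$B/\q'$ is integral over a subalgebra generated by $B_0$ and
$\rk X/X_0-\rk X'$ further units, and so $\hgt\q'\ge\rk X'\ge r$.
Therefore $\hgt\q'=\rk X'=r$. So $p_N(X')=r$ and $p_G(X')=1$, and again
$\lambda(P')-\lambda(P)=1$.\smallskip

\textit{Case 2: $P'\cap E_D=P\cap E_D$.} Take $N_0\subset H$ small. Then
$E_{N_0}$ centralizes $\La$ modulo $P$, the algebra $E_{D\cap N_0}$ is
central modulo $P$, and $P_0=P\cap E_{N_0}$ is prime. Let $P_0'$ be a
prime of $E_{N_0}$ under $P'$; it properly contains $P_0$. By Lemma
\ref{standard}, $P_0'$ is generated by $P_0'\cap E_{D'}$, for a subgroup
$D'$ such that $E_{D'}$ is central modulo $P_0'$. All $H$-conjugates of
$P_0'$ have the same intersection with $E_{D\cap N_0}$, and so
\begin{equation}\label{E:same}
P_0'\cap E_{D\cap N_0}=P'\cap E_{D\cap N_0}=P\cap E_{D\cap N_0}.
\end{equation}
Put $V_0=V\cap N_0$ and $V'=V(P_0')$. By \eqref{E:same},
$V'\cap D=V_0$.

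We claim that $V'\ne V_0$. Suppose otherwise, and let $z\in D'$ and
$n\in N_0$. The commutator of $\bar z$ and $\bar n$ is $1$ modulo
$P_0'$, so it lies in $K\bar v$ with $v\in V'=V_0$. It is therefore a
scalar modulo $P_0$, and this scalar must be $1$. Hence
$D'\subset D(P)=D$. But then \eqref{E:same} gives $P_0'=P_0$, a
contradiction.

So $V'/V_0$ is a nontrivial subgroup of $H/D$, and it has a nontrivial
characteristic free abelian subgroup. Choose a nontrivial orbital free
abelian subgroup $A/V_0$ of $V'/V_0$ of least rank. Then
$p_G(A/V_0)=1$. Shrink $N_0$ so that it normalizes $A$, and replace $A$,
$V_0$ and $P_0'$ by their intersections with the new $N_0$ and
$E_{N_0}$.

By Lemma \ref{standard}(ii) and Corollary \ref{transfer}, we may replace
$H$ by $DN_0$. After conjugating $P_0'$ and $A$, the new $P'$ still lies
over $P_0'$. Since $E_D$ and $E_{N_0}$ commute modulo $P$, the prime
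$P_0'$ is now $H$-stable, and so $P_0'\subset P'$. For the same reason
$[D,A]\subset V_0$, and so $A$ is normal in $H$.

Each $\bar a$ with $a\in A$ is congruent modulo $P'$ to a scalar
$\chi(a)$. In $E_H/P=\La^t[H/D]$, the units $\chi(a)^{-1}\bar a$ form a
group. This group centralizes $\La$, is normalized by all $\bar h$, and
maps isomorphically onto $DA/D\cong A/V_0$. Hence the orbital ideal
$J=P+(P'\cap E_A)E_H$ satisfies
$$E_H/J=\La^t[H/DA].$$
Choose a normal subgroup $H_1\supset DA$ of finite index in $H$ with
$H_1/DA$ poly-(infinite cyclic). Then $I=J\cap E_{H_1}$ is a standard
prime with base $DA$ and the same ring $\La$. Moreover, $V(I)=VA$ and
$J=IE_H$. By $(*)$ and (\ref{finite}\,ii), $P'$ lies over $I$. So
\eqref{E:lambda} gives
\begin{align*}
\lambda(P')-\lambda(P)=\lambda(I)-\lambda(P)
&=p_N(A/V_0)-e(A/V_0)\\
&=p_G(A/V_0)=1 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem B}\label{pfB}
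Let $S=R*G$. Assume first that $R$ is simple, and let $K$ be its center,
now an arbitrary field. The reduction to twisted group algebras is the
one used in \cite{P1}, and in this case it is short. Let $N$ be the
normal subgroup of all $n$ such that $\bar n$ induces an inner
automorphism of $R$. Rescale these $\bar n$ to centralize $R$. The
centralizer of $R$ in $S$ is then $E=K^t[N]$. The $R$-bimodules
$R\bar g$ are simple, and $R\bar g\cong R\bar h$ if and only if $Ng=Nh$.
So every ideal $J$ of $S$ is the sum of its intersections with the
isotypic components $(R*N)\bar g$. Also, $J\cap(R*N)$ is a sum of copies
of $R$, and so is generated by elements of $E$. Thus $J=(J\cap E)S$.

Let $\G$ be the group of all units $r\bar g$, acting on $E$ by
conjugation. Then $I\mapsto IS$ is a bijection from the $\G$-stable
ideals of $E$ to the ideals of $S$, and it preserves inclusions and
products. Since $E$ is noetherian, the primes of $S$ correspond to the
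finite $\G$-orbits of primes of $E$. Chains of such orbits have bounded
length. Adjacent orbits have representatives $P\subsetneq P'$ with no
orbital prime strictly between them. So $S$ is catenary if there is a
$\G$-invariant function on the orbital primes of $E$ that increases by
$1$ on such pairs.

Let $K'$ be an algebraic closure of $K$. Let $\G'$ be the group of pairs
$(\gamma,\tau)$, where $\gamma\in\G$ and $\tau\in\Aut K'$ agree on $K$.
It acts on the noetherian ring $E'=E\otimes_KK'$ as in (\ref{orbital}).
By Lemma \ref{fibers}, the primes of $E'$ over a prime $P$ of $E$
correspond to the primes of $C(P)\otimes_KK'$. So they are incomparable,
finite in number, and conjugate under $\Aut(K'/K)$. In particular, they
are orbital exactly when $P$ is. By Lemma \ref{fibers}(ii), a pair
$P\subsetneq P'$ as above lifts to a pair of the same kind in $E'$.
Hence the function $\lambda$ for $E'$ descends to $E$, and Proposition
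\ref{orbital} shows that $S$ is catenary.

Now let $R$ be right artinian. Its radical generates a nilpotent ideal
of $S$, so we may assume that $R$ is semisimple. Splitting $S$ into a
direct product, we may also assume that $G$ permutes the primitive
central idempotents of $R$ transitively. If $\varepsilon$ is one of
them, with stabilizer $H$, then $S\varepsilon S=S$ and
$\varepsilon S\varepsilon=(\varepsilon R)*H$. So $S$ is Morita
equivalent to a crossed product over a simple ring, and is catenary. In
both cases $S[\ZZ^n]=R*(G\times\ZZ^n)$ is catenary too, and
(\ref{cat}\,i) completes the proof of (i).

For (ii), factor out $P\cap R$. Then $R$ is semiprime, and each nonzero
$G$-stable ideal of $R$ contains a regular element. The regular elements
of $R$ form a right Ore set in the right noetherian ring $S$. The
localization is a crossed product of $G$ over the semisimple quotient
ring of $R$. By \cite[2.1.16]{MR}, its primes correspond to the primes
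of $S$ that meet $R$ in $0$. So (ii) follows from (i). \hfill\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks}\label{remarks}

Letzter and Lorenz \cite[\S4]{LL} asked whether \eqref{E:ht} passes from
an affine noetherian algebra $R$ to crossed products $R*F$ with $F$
finite. They also asked whether adjacent primes of $R*F$ contract to
adjacent $F$-primes of $R$. A catenary domain satisfies \eqref{E:ht},
and \eqref{E:ht} implies catenarity when heights are finite. So Theorem
C answers both questions. Our construction glues two points of different
heights, as in Nagata's example \cite[Appendix, Example 2]{N}. The
derivation is modeled on the noncatenary Ore extension of Bell and
Sigurdsson \cite{BS}.

\subsection{A derivation}\label{derivation}
Let $k$ be algebraically closed of characteristic $0$. Put $u=x-1$ and
$C=k[x,y,u^{-1}]$, and define a $k$-derivation of $C$ by
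$$\delta(x)=2y,\qquad\delta(y)=x^2+y^2-2x .$$
Then $w=x^2+y^2$ satisfies $\delta(w)=2yw=w\,\delta(x)$. The
$\delta$-stable maximal ideals are $\m_0=(x,y)$ and $\m_2=(x-2,y)$.

Let $\mathfrak l$ be a stable prime of height $1$. Then
$y\notin\mathfrak l$, so $x$ is not constant on the corresponding curve.
If $w\notin\mathfrak l$, then $dw/w=dx$ in the function field of the
curve. This is impossible, since $dx$ has a pole of order at least $2$,
while $dw/w$ has only simple poles. So the stable primes of height $1$
are $\mathfrak l_\pm=(x\pm\sqrt{-1}\,y)$. Both are contained in $\m_0$,
and neither is contained in $\m_2$. For $\fa=0$ or $\mathfrak l_\pm$,
the field of constants of $\delta$ in the fraction field of $C/\fa$ is
$k$. (For $\fa=0$, a constant outside $k$ would give infinitely many
stable primes of height $1$.)

Put $\m=\m_0\cap\m_2$ and $C_0=k+\m$. Since $u$ takes the values $-1$
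and $1$ at the two points, $C=C_0+ku$ and $u^{\pm2}\in C_0$. So $C_0$ is
affine, and it is $\delta$-stable because $\delta(C)\subset\m$. The
primes of $C_0$ other than $\m$ correspond to the primes of $C$ other
than $\m_0$ and $\m_2$, with the same local rings. Thus the stable
primes of $C_0$ are $0$, $\mathfrak l_\pm\cap C_0$ and $\m$. Along
adjacent ones, the dimension of the factor ring drops by exactly $1$.

Let $C'$ be $C$ or $C_0$, let $B=k[z,t_1,\dots,t_n]$, and form the
differential operator ring $\Omega=(C'\otimes B)[\theta;z\delta]$, in
which $B$ is central. A stable prime $\fa$ of $C'$ and a prime $\fb$ of
$B$ generate a completely prime ideal $(\fa,\fb)$ of $\Omega$.

\begin{lem}
Let $P$ be a prime of $\Omega$ with $z\notin P$. Then $\fa=P\cap C'$ is
a stable prime. If $\fa$ is not maximal, then $P=(\fa,P\cap B)$.
\end{lem}

\begin{proof}
In characteristic $0$, the ideal $P\cap(C'\otimes B)$ is prime and
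stable under $z\delta$; see \cite[14.2]{MR}. This gives the first
assertion. Put $\fb=P\cap B$, and let $K_1$ and $K_2$ be the fraction
fields of $C'/\fa$ and $B/\fb$. If $\fa$ is not maximal, then
$K_1[\theta/z;\delta]$ is simple with center $k$. So the Ore
localization $K_1[\theta/z;\delta]\otimes_kK_2$ of $\Omega/(\fa,\fb)$ is
simple. If $P\ne(\fa,\fb)$, it follows that $P$ contains a product $cb$
with $c\in C'\setminus\fa$ and $b\in B\setminus\fb$. This is impossible,
since $b$ is central.
\end{proof}

\subsection{Proof of Theorem C}\label{pfC}
Consider the affine noetherian domains
$$R=C_0[z][\theta;z\delta]\ \subset\ T=C[z][\theta;z\delta].$$

We first show that $\Omega=R[t_1,\dots,t_n]$ is catenary. If a prime $P$
contains $z$ or $\m$, then $\Omega/P$ is a commutative affine domain,
and we put $\nu(P)=\dim\Omega/P$. All other primes have the form
$(\fa,\fb)$, by Lemma \ref{derivation}. For every prime of this form,
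put $\nu(\fa,\fb)=\dim C_0/\fa+\dim B/\fb+1$. The two definitions agree
when both apply, and chains of primes have bounded length.

Let $P\subsetneq P'$ be adjacent. We claim that $\nu(P)-\nu(P')=1$. This
is clear if $P$ contains $z$ or $\m$. Otherwise $P=(\fa,\fb)$. If
$\fb'=P'\cap B$ is larger than $\fb$, then $P'=(\fa,\fb')$, with $\fb$
and $\fb'$ adjacent. If not, then $z\notin P'$, and by the lemma
$\fa'=P'\cap C_0$ is a stable prime larger than $\fa$. So
$P'=(\fa',\fb)$, with $\fa$ and $\fa'$ adjacent stable primes. The claim
holds in both cases. Thus $R$ is universally catenary.

Next, by the lemma, $0\subsetneq\m_2T$ are adjacent primes of $T$. So
$$0\subsetneq\m_2T\subsetneq\m_2T+zT$$
is a saturated chain of length $2$. Since $T/zT=C[\theta]$, there is
also the chain of primes
$$0\subsetneq zT\subsetneq zT+yT\subsetneq\m_2T+zT .$$
Hence $T$ is not catenary.

Finally, $u\theta u^{-1}=\theta-2zyu^{-1}$ and $yu^{-1}\in\m$. So
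conjugation by $u$ restricts to an automorphism $\sigma$ of $R$. It
fixes the unit $u^2$ of $R$, and $\sigma^2$ is conjugation by $u^2$. The
rules $\bar gr=\sigma(r)\bar g$ and $\bar g^2=u^2$ therefore define a
crossed product $S=R\oplus R\bar g$ of the group $F$ of order $2$.
Sending $\bar g$ to $u$ maps $S$ onto $R+Ru=T$, and so $S$ is not
catenary. The inverse images of $0$ and $\m_2T$ are adjacent primes of
$S$. They contract to $0$ and $\m R$, and the $\sigma$-stable prime
$(\mathfrak l_+\cap C_0)R$ lies strictly between these. \hfill\qed

\subsection{What remains}
Theorem A extends to twisted group rings $R^t[G]$. As in the proof of
Lemma \ref{standard}, such a ring is a factor ring of $R\widetilde G$
for a polycyclic-by-finite group $\widetilde G$. For a general crossed
product over a noetherian ring, Theorem B(ii) shows that catenarity can
fail only between primes with different contractions to the coefficient
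ring. We do not have a necessary and sufficient condition on the action
that excludes such a failure.

\end{document}
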